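\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OL}{O_{\rm Lip}}

\begin{document}

\title{Open quantum wires and dots: infinitely many embedded eigenvalues without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study two planar hard-wall systems, a bent wire of constant width and the N\"ockel quantum dot. Every sufficiently thin, locally bent wire is shown to be a $C^\infty$ limit of wires, of the same width and straight outside a bounded set, whose Dirichlet Laplacian has infinitely many embedded eigenvalues. For an arbitrary smooth, compactly supported dot whose transverse average has $N\ge1$ bound states, we construct an arbitrarily weak potential in one of the leads which produces $N$ embedded eigenvalues below \emph{every} sufficiently high threshold. This is as many as a separable dot has and, apart from a borderline case, the largest number possible. Neither result uses any symmetry.
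\end{abstract}

\section{Introduction}

An electron in a quantum wire can leave through any transverse channel which is open at its energy. A bound state embedded in the continuum has to be decoupled from all of them, and their number grows with the energy. Such states are therefore usually attributed to a symmetry. A mirror symmetry produces them at low energies \cite{ELV}. A rotational symmetry or a separation of variables can produce an infinite sequence \cite{Wi,CZ,Pa}.

The simplest planar example is N\"ockel's quantum dot \cite{No}, a straight channel with a potential well independent of the transverse variable. Each level of the well gives an eigenvalue below each transverse threshold. Duclos, Exner and Meller \cite{DEM2} showed how a weak violation of the symmetry turns any one of these into a resonance, with a width given by the Fermi golden rule; see \cite{APV} for an acoustic counterpart. A bent wire behaves in a similar way. Its curvature acts as a well \cite{ES}, but it also couples the transverse modes, and below the higher thresholds one finds narrow resonances \cite{DES,Ne,DEM1}.

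The question behind these works is whether symmetry is really needed for the states to stay bound. For a single eigenvalue it is not: finitely many parameters can be tuned so as to close finitely many channels. This is Nazarov's enforced stability \cite{Na1}, see also \cite{AHM,CDN,CP}, and \cite{Na2} for curved acoustic guides. For an infinite sequence much less is known. Christiansen \cite{Ch} proved that for a smooth potential on a cylinder each bound state of the averaged potential generates resonances which approach the real axis faster than any power of the energy. Her result does not say whether they can reach the axis. The examples with infinitely many eigenvalues that we know of all rest on a symmetry or on separation of variables, and none is a smooth planar Dirichlet waveguide. The issue matters also for long-time expansions of waves, which are proved under resolvent bounds excluding such sequences \cite{CD}.

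In this paper we show that infinite sequences of embedded eigenvalues need no symmetry, and that the systems which have them are dense. Theorem~\ref{thm:wire} says that an arbitrarily small, smooth, local change of the curvature gives a bent wire infinitely many eigenvalues. No potential is added and the width stays constant. Theorem~\ref{thm:dot} says that in a dot, however strongly deformed, the whole high-energy part of N\"ockel's series can be restored at once by an arbitrarily weak potential placed in a lead. We do not consider magnetic fields.

The difficulty is that below the $j$-th threshold there are $2(j-1)$ conditions to fulfil, and the cost of fulfilling them has to be controlled as $j\to\infty$. We regard this as a control problem. For the wire we use duality and multipliers of Rellich type, as in boundary control of waves \cite{Li}, and then a surjection argument in the manner of Graves \cite{Gr}. The main new ingredient is the multiplier. It is a deformation which keeps the width and lengthens both walls, and it exists whenever one cannot see through the wire. For the dot we note that the modes $j$ and $k$ are coupled by two transverse harmonics of the potential, of orders $j-k$ and $j+k$. Each harmonic of the second kind is needed only at a uniformly separated set of longitudinal frequencies, so Ingham's inequality \cite{In} allows us to meet all the conditions simultaneously.

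Section~2 introduces the two models and shows where their eigenvalues can lie. Wires are treated in Section~3 and dots in Section~4. An interpolation result is left to the appendix.

\section{Description of the models}

We choose the unit of length so that the width is $\pi$, and put $\Omega:=\R\times(0,\pi)$. Both Hamiltonians have the form
\begin{equation}\label{H}
H=A-\partial_y^2\,,\qquad A:=-\partial_x\, b(x,y)\,\partial_x+V(x,y)\,,
\end{equation}
where $b>0$, and $b-1$ and $V$ are real functions from $C_0^\infty(\overline\Omega)$. The domain is $\HH^2\cap\HH^1_0(\Omega)$, where $\HH^k$ denotes the Sobolev spaces, and the essential spectrum is $[1,\infty)$. Eigenfunctions may be taken real. We write $(u,v):=\int uv$ whenever the integral converges, and $\|\cdot\|$ for the $L^2$ norm.

The \emph{quantum dot} corresponds to $b=1$ and an arbitrary potential. To describe the \emph{bent wire}, identify the plane with $\mathbb C$ and take a unit-speed curve $\Gamma$. Put $\bt:=\Gamma'$ and $\bn:=i\bt$, and define the curvature $\gamma$ by $\bn'=\gamma\bt$. The wire is the image of $\Omega$ under $\Phi(x,y):=\Gamma(x)+y\bn(x)$. In these coordinates the Euclidean metric is $J^2dx^2+dy^2$ with $J:=1+y\gamma(x)$. Multiplication by $J^{1/2}$ transforms the Dirichlet Laplacian into the operator $H_\gamma$ of the form (\ref{H}) with
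\begin{equation}\label{bV}
b=J^{-2},\qquad V=-\frac{\gamma^2}{4J^2}+\frac{y\gamma''}{2J^3}-\frac{5y^2\gamma'^2}{4J^4}\,,
\end{equation}
see \cite{ES}.

The transverse modes are $\chi_j(y):=\sqrt{2/\pi}\,\sin jy$, with thresholds $j^2$. We write $v=\sum_k v_k(x)\chi_k(y)$ and $P_jv:=v_j\chi_j$. Let a bar denote the average over $y\in(0,\pi)$. For smooth $F$ we have $\int F\chi_j^2\,dy=\bar F+O(j^{-1})$, so the high modes are governed by the operator
\begin{equation}\label{h}
h:=-\partial_x\,\bar b(x)\,\partial_x+\bar V(x)\quad\text{in } L^2(\R)\,.
\end{equation}
It has finitely many negative eigenvalues $\mu_1<\dots<\mu_N$, with real normalized eigenfunctions $\phi_n$. We call $h$ \emph{resonant} if $h\phi=0$ has a nonzero bounded solution.

The following observation serves only to show how close to optimal our theorems are. For potentials on a cylinder its analogue is contained in \cite{Ch}.

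\begin{proposition}\label{prop:upper}
Suppose that $h$ is not resonant, and let $\eps>0$ be small. Every sufficiently large eigenvalue of $H$ lies within $\eps$ of some $j^2+\mu_n$. For large $j$ each of these intervals contains at most one eigenvalue, counting multiplicity. In particular, the point spectrum is bounded if $N=0$.
\end{proposition}

\begin{proof}
Let $b-1$ and $V$ be supported in $|x|<L$. Consider a sequence of eigenpairs $(E,\psi)$ with $E\to\infty$ and $\int_{|x|<L+1}\psi^2=1$. For $|x|\ge L$ only modes with $k^2>E$ occur in $\psi$, so $\|\psi(x,\cdot)\|$ is nonincreasing in $|x|$ there. Hence the sequence is bounded in $L^2_{\rm loc}$.

Given $R>L$, take a smooth nondecreasing $g$ which equals $\sinh\beta x$ for $|x|\le R$ and has $g'=0$ for $|x|\ge R+1$. Multiplying the eigenvalue equation by $2g\psi_x+g'\psi$ we get
\[
\int(2bg'-gb_x)\,\psi_x^2=\int\Big(\tfrac12(bg'')_x+gV_x\Big)\psi^2 .
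\]
For a large fixed $\beta$ this shows that $\psi_x$ is bounded in $L^2_{\rm loc}$. Therefore $(-\partial_y^2-E)\psi=-A\psi$ is bounded in $\HH^{-1}_{\rm loc}(\R;L^2(0,\pi))$.

Let $j^2$ be a threshold nearest to $E$, so that $|k^2-E|\ge j/2$ for $k\ne j$. Then $(1-P_j)\psi\to0$ in the last space, and by interpolation in $L^2_{\rm loc}$. Along a subsequence $\psi_j$ converges in $L^2_{\rm loc}$ to some $\phi\ne0$. Projecting the equation on $\chi_j$ we find that $E-j^2$ has a limit $\mu$, with $h\phi=\mu\phi$. Since $|\phi|$ is nonincreasing in $|x|\ge L$, we have $\mu\le0$, and $\mu=0$ is excluded by assumption. So $\mu=\mu_n$ for some $n$. The decay in the leads is then uniformly exponential, and $\|\psi-\phi\chi_j\|\to0$. As $\mu_n$ is simple, two mutually orthogonal sequences cannot behave in this way with the same $j$ and $n$.
\end{proof}

\section{Embedded eigenvalues in bent wires}

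We start from a wire with curvature $\gamma_0$ and assume the following.
\begin{description}
\item[\rm\em (i)] $\gamma_0\in C_0^\infty(\R)$, $1+\pi\gamma_0>0$, and $\Phi$ is injective on $\overline\Omega$.
\item[\rm\em (ii)] The closed wire $\Phi(\overline\Omega)$ contains no straight line.
\item[\rm\em (iii)] The operator $h$ given by (\ref{bV}) and (\ref{h}) has a negative eigenvalue.
\end{description}

\begin{theorem}\label{thm:wire}
Assume (i)--(iii). There is a bounded open interval $I$ such that for every $r\in\mathbb N$ and $\eps>0$ one can find a curvature $\gamma$ satisfying (i), with
\[
\operatorname{supp}\gamma\subset\overline I\,,\qquad \|\gamma-\gamma_0\|_{C^r}<\eps\,,\qquad \int\gamma=\int\gamma_0\,,
\]
for which the Dirichlet Laplacian $H_\gamma$ has a sequence of eigenvalues $E_n\to+\infty$ with exponentially decaying eigenfunctions.
\end{theorem}

\begin{remarks}
(a) Assumption (ii) holds whenever the two leads are not parallel. Assumption (iii) holds if $\int\bar V<0$. After an integration by parts this reads
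\[
\int_\Omega y^2\gamma_0'^2J^{-4}<\int_\Omega\gamma_0^2J^{-2}.
\]

(b) Fix any simple, non-straight curve with curvature in $C_0^\infty$. Then (i)--(iii) hold for all sufficiently small widths. Indeed, thinning the wire amounts to replacing $\gamma_0(x)$ by $d\gamma_0(dx)$ with small $d$, and the two sides of the last inequality are then of orders $d^3$ and $d$. If (ii) failed for arbitrarily small widths, the curve would contain the whole line extending one of its leads.

(c) By Proposition~\ref{prop:upper}, assumption (iii) is necessary unless $h$ is resonant, because a nonnegative, non-resonant $h$ remains so under small changes of the curvature in $\overline I$.
\end{remarks}

In the rest of this section all function spaces are real. We fix $\delta>0$ with $\mu_1<-\delta^2$, put $\rho(x):=\cosh\delta x$, and introduce the Hilbert spaces
\[
\XX:=\{v:\ \rho v\in\HH^2\cap\HH_0^1(\Omega)\}\,,\qquad \YY:=\{f:\ \rho f\in L^2(\Omega)\}\,.
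\]
The derivative of $H_\gamma$ with respect to $\gamma$ in the direction $\eta$ is denoted by $\dot H[\eta]$. It contains no $y$-derivatives, and its coefficients are bounded by $C\|\eta\|_{C^2}$. For a function $u$ vanishing on the walls we write $u_+:=u_y(\cdot,\pi)$ and $u_-:=u_y(\cdot,0)$.

\subsection{Deformations preserving the width}

Displace $\Gamma$ infinitesimally by $g\bt+\theta\bn$, with smooth functions $g(x)$ and $\theta(x)$, and let the cross-sections move rigidly so that they stay normal to it. This leads to the quantities
\begin{equation}\label{X}
\begin{gathered}
\omega:=g\gamma-\theta',\qquad \lambda:=g'+\theta\gamma+y\omega',\\
\alpha:=g-y\theta'/J\,,\qquad X:=\alpha\partial_x+\theta\partial_y+\tfrac12\alpha_x\,.
\end{gathered}
\end{equation}
We have $J^2\alpha_y+\theta'=0$ and $(J\alpha)_x+\theta\gamma=\lambda$. Hence the Lie derivative of the metric $J^2dx^2+dy^2$ along $\alpha\partial_x+\theta\partial_y$ is $2J\lambda\,dx^2$, and $\lambda$ measures the stretching of the curves parallel to $\Gamma$.

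For any positive function $J(x,y)$ let $H[J]$ be the nonnegative Laplacian of this metric acting on half-densities. It has the form (\ref{H}) with $b=J^{-2}$. The operator $X$ is the Lie derivative on half-densities, so the invariance of the Laplacian under changes of coordinates gives an identity between differential expressions,
\begin{equation}\label{comm}
[H_\gamma,X]=-\frac{d}{dt}H[J+t\lambda]\Big|_{t=0}=-\partial_x\,\frac{2\lambda}{J^3}\,\partial_x+q\,.
\end{equation}
Here $q$ is a linear combination, with bounded coefficients, of $\lambda$ and its derivatives up to order two. If $u$ vanishes on the walls, then $Xu=\theta u_y$ there. For two such functions $u,v$ and any $E\in\R$, Green's formula therefore yields
\begin{equation}\label{rellich}
\begin{split}
\int_\Omega\Big(\frac{2\lambda}{J^3}u_xv_x+quv\Big)={}&\int_\R\theta\,(u_+v_+-u_-v_-)\,dx\\
&+(Xu,(H_\gamma-E)v)+((H_\gamma-E)u,Xv)\,.
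\end{split}
\end{equation}
This is obtained first for smooth functions of bounded support. It extends by density to the weighted $\HH^2\cap\HH^1_0$ functions used below.

The only role of assumption (ii) is to provide a deformation which dies out at infinity and stretches every parallel curve.

\begin{lemma}\label{lem:stretch}
For $\gamma=\gamma_0$ there are $\theta_*\in C_0^\infty(\R)$ and a smooth $g_*$, which is $O(\rho^{-2})$ together with its derivatives, such that $\lambda\ge\rho^{-2}$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
Let $\Gamma_0:=\Gamma$ and $\Gamma_1:=\Gamma+\pi\bn$ be the two walls. The vectors
\begin{equation}\label{cone}
\int_\R\big[\,p_1\,(1,\Gamma_0)-p_0\,(1,\Gamma_1)\big]\,dx\,,\qquad 0\le p_0,p_1\in C_0^\infty(\R)\,,
\end{equation}
form a convex cone in $\R\times\mathbb C=\R^3$. Suppose it is not the whole space. Then it lies in a half-space, so there is a nonzero affine function $\ell$ on the plane with $\ell\circ\Gamma_0\le0\le\ell\circ\Gamma_1$. This function is not constant. At a zero of $\ell\circ\Gamma_0$ the line $\{\ell=0\}$ is tangent to $\Gamma$, so it contains no cross-section. Each cross-section thus meets the line in exactly one point. This point is a continuous injective function of $x$ and escapes to infinity as $|x|\to\infty$. It therefore sweeps out the whole line, contrary to (ii).

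Consequently we can choose $p_0,p_1$ so that the integral (\ref{cone}) vanishes when $p_k$ is replaced by $\lambda_k:=\rho^{-2}+p_k$. Put
\[
\omega:=\frac1\pi\int_{-\infty}^x(\lambda_1-\lambda_0)\,,\qquad
\mathbf z:=\frac i\pi\int_{-\infty}^x(\lambda_1\Gamma_0-\lambda_0\Gamma_1)-i\omega\Gamma=:g_*\bt+\theta_*\bn\,.
\]
Then $\mathbf z'=\lambda_0\bt-\omega\bn$. This means $g_*'+\theta_*\gamma=\lambda_0$ and $g_*\gamma-\theta_*'=\omega$, whence $\lambda=(1-y/\pi)\lambda_0+(y/\pi)\lambda_1\ge\rho^{-2}$. For large $|x|$ we have $\omega=0$ and $\mathbf z'=\rho^{-2}\bt$ with constant $\bt$. Since $\mathbf z\to0$ at both ends, $g_*$ and $\theta_*$ behave as claimed.
\end{proof}

We now fix a bounded open interval $I$ containing the supports of $\gamma_0$ and $\theta_*$. Among the curvatures supported in $\overline I$ we choose an open $C^2$ neighbourhood $\UU$ of $\gamma_0$ on which $1+\pi\gamma>0$, $\mu_1<-\delta^2$, and the same pair $g_*,\theta_*$ gives $\lambda\ge\frac12\rho^{-2}$. If $\int\gamma=\int\gamma_0$, the two leads are merely translated relative to each other. We may thus take $\UU$ so small that $\Phi$ remains injective for such $\gamma\in\UU$.

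In the next two subsections $\gamma\in\UU\cap C_0^\infty(I)$ is fixed and $H=H_\gamma$. We denote by $\mu$ and $\phi>0$ the lowest eigenvalue and the normalized ground state of $h$. Constants may depend on $\gamma$, but never on $j$.

\subsection{Quasimodes}

For a family of functions on $\Omega$ indexed by $j$ we write $f=\OO(j^{-m})$ if $\|\rho\,\partial_x^kf\|\le C_kj^{-m}$ for all $k\ge0$. We write $v=\OO_D(j^{-m})$ if $v$ vanishes on the walls and $v$, $j^{-1}v_y$, $j^{-2}v_{yy}$ are all $\OO(j^{-m})$. In that case $\|v\|_\XX\le Cj^{2-m}$.

\begin{lemma}\label{lem:quasi}
For every $M\in\mathbb N$ there are $E=j^2+\mu+O(j^{-1})$ and $\psi=\phi\chi_j+\OO_D(j^{-1})$ with the following properties.
\begin{description}
\item[\rm (a)] $(H-E)\psi=\OO(j^{-M})$.
\item[\rm (b)] Any $f=\OO(1)$ can be written as $f=(H-E)v+c\psi+\OO(j^{-M})$, where $v=\OO_D(1)$ and $c=O(1)$.
\item[\rm (c)] For large $j$ we have, uniformly on $I$,
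\[
|\psi_\pm|\ge j/C\,,\qquad |\psi_\pm|+|\psi_\pm'|\le Cj\,,\qquad |\psi_+^2-\psi_-^2|\le C\,.
\]
\end{description}
\end{lemma}

\begin{proof}
Put $\psi_0:=\phi\chi_j$, $E_0:=j^2+\mu$, $P:=P_j$ and $S:=(-\partial_y^2-j^2)^{-1}(1-P)$. Since $\|\partial_y^lS\|\le Cj^{l-1}$ for $l=0,1,2$, the operator $S$ maps $\OO(j^{-m})$ to $\OO_D(j^{-m-1})$. By the definition of $h$, the operator $P(A-h)P$ maps $\OO(j^{-m})$ to $\OO(j^{-m-1})$. The reduced resolvent $\hat R$ of $h$ at $\mu$ is bounded in all Sobolev spaces with the weight $\rho$, because $h=-\partial_x^2$ outside $I$ and $\delta^2<-\mu$.

For $f=\OO(j^{-m})$ let $F:=f-(A-h)\hat RPf$ and $Tf:=\hat RPf+SF$. Then $Tf=\OO_D(j^{-m})$ and
\[
(H-E_0)Tf+(f,\psi_0)\psi_0=f+P(A-h)P\hat Rf+(A-\mu)SF\,.
\]
Hence, whenever $E=E_0+O(j^{-1})$ and $\psi=\psi_0+\OO_D(j^{-1})$,
\begin{equation}\label{step}
(H-E)Tf+(f,\psi_0)\psi=f+\OO(j^{-m-1})\,.
\end{equation}
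The pair $E=E_0$, $\psi=\psi_0-S(A-h)\psi_0$ satisfies (a) with $M=1$. If $f:=(H-E)\psi$ is $\OO(j^{-m})$ with $m\ge1$, replace $\psi$ by $\psi-Tf$ and $E$ by $E+(f,\psi_0)$. By (\ref{step}) the new error is $\OO(j^{-m-1})$. This proves (a), and iterating (\ref{step}) proves (b).

Let $w:=\psi-\psi_0$. Uniformly in $x$, the $L^2(0,\pi)$ norm of $\partial_x^k\partial_y^lw$ is $O(j^{l-1})$ for $l\le2$. So $w_\pm$ and $w_\pm'$ are $O(j^{1/2})$, while $|(\psi_0)_\pm|=\sqrt{2/\pi}\,j\phi$. This gives the first two bounds in (c). Finally, (a) and $\int\psi\psi_y\,dy=0$ imply
\begin{align*}
\psi_+^2-\psi_-^2&=2\int_0^\pi\psi_y\,A\psi\,dy+O(1)
=\phi\int_0^\pi(\chi_j^2)'\,A\phi\,dy+O(1)\\
&=-\phi\int_0^\pi\chi_j^2\,\partial_y(A\phi)\,dy+O(1)=O(1)\,.\qedhere
\end{align*}
\end{proof}

\subsection{The linearized problem}

The central point is that any error in the eigenvalue equation can be absorbed by a change of the curvature, at a cost which is only polynomial in $j$. This remains true when finitely many linear constraints are imposed on the change.

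\begin{proposition}\label{prop:control}
Let $K\ge4$ be an integer, and let $Z\subset\HH_0^K(I)$ be a closed subspace of finite codimension. Put $p:=6K+15$, and take $(\psi,E)$ from Lemma~\ref{lem:quasi} with some $M\ge p$. Then for all large $j$ the operator
\[
\mathcal L:\ \XX\times\R\times Z\to\YY\,,\qquad \mathcal L(v,c,\eta):=(H-E)v-c\psi+\dot H[\eta]\psi\,,
\]
has a right inverse of norm at most $j^p$.
\end{proposition}

\begin{proof}
Suppose the contrary. By duality, for arbitrarily large $j$ there is a function $e^0$ with $\|\rho^{-1}e^0\|=1$ and
\begin{equation}\label{dual}
|(e^0,\mathcal L(v,c,\eta))|\le j^{-p}\,\|(v,c,\eta)\|\qquad\text{for all }(v,c,\eta)\,.
\end{equation}
We shall see that $e^0$ must oscillate rapidly in $x$, and then that it cannot.

\emph{Step 1: regularization.} For a large fixed $\Lambda$ the operators $\rho^{\pm1}(H+\Lambda)\rho^{\mp1}$ are isomorphisms of $\HH^2\cap\HH^1_0$ onto $L^2$. Put $e:=(E+\Lambda)(H+\Lambda)^{-1}e^0$. Then
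\[
(e^0-e,(H+\Lambda)v)=(e^0,(H-E)v)\quad\text{for }v\in\XX\,,\qquad (H-E)e=(E+\Lambda)(e^0-e)\,.
\]
Together with (\ref{dual}) this gives
\begin{equation}\label{e}
\begin{gathered}
\|\rho^{-1}(e-e^0)\|=O(j^{-p})\,,\qquad \|\rho^{-1}(H-E)e\|=O(j^{2-p})\,,\\
\|\rho^{-1}e\|_{\HH^l}=O(j^l)\,,\quad l=0,1,2\,.
\end{gathered}
\end{equation}
Now multiply $(H-E)e$ by $\zeta(x)(y-\frac\pi2)e_y$, where $0\le\zeta\in C_0^\infty(\R)$ equals one on $I$, and integrate by parts. The boundary term is $-\frac\pi4\int\zeta(e_+^2+e_-^2)$, and all other terms are $O(j^2)$ by (\ref{e}). Hence
\begin{equation}\label{trace}
\|e_\pm\|_{L^2(I)}=O(j)\,.
\end{equation}

\emph{Step 2: smooth test functions.} Lemma~\ref{lem:quasi}(b), (\ref{dual}) and (\ref{e}) imply
\begin{equation}\label{weak}
(e,f)=O(j^{2-p})\qquad\text{whenever } f=\OO(1)\,.
\end{equation}
Since $C_0^\infty(I)$ is dense in $\HH^K_0(I)$, the space $Z$ has a complement spanned by finitely many functions from $C_0^\infty(I)$. For each of them $\dot H[\eta]\psi=\OO(1)$, so (\ref{weak}) applies. On $Z$ itself we use (\ref{dual}) and (\ref{e}). In this way the constraints disappear:
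\begin{equation}\label{alleta}
|(e,\dot H[\eta]\psi)|\le Cj^{2-p}\,\|\eta\|_{\HH^K}\qquad\text{for all }\eta\in\HH_0^K(I)\,.
\end{equation}

\emph{Step 3: comparison of the two walls.} Take any $\theta\in C_0^\infty(I)$ and put $g:=-\int_{-\infty}^x\theta\gamma$ in (\ref{X}). Then $\lambda=y\omega'$, so (\ref{comm}) says that $[H,X]=\dot H[\eta]$ with $\eta=-\omega'\in C_0^\infty(I)$. Moreover $\|\eta\|_{\HH^K}\le C\|\theta\|_{\HH^{K+2}}$. We apply (\ref{rellich}) with $u=\psi$ and $v=e$. The left-hand side is bounded by (\ref{alleta}), and both $\|\rho X\psi\|$ and $\|\rho^{-1}Xe\|$ are at most $Cj\|\theta\|_{C^2}$. For $\sigma:=\psi_+e_+-\psi_-e_-$ we obtain
\[
\Big|\int\theta\sigma\,dx\Big|\le Cj^{3-p}\,\|\theta\|_{\HH^{K+2}}\,.
\]
Let $\zeta\in C_0^\infty(I)$ equal one on the support of $\theta_*$. Since $3-p=-6(K+2)$, we have shown that $\|\zeta\sigma\|_{\HH^s(\R)}=O(j^{6s})$ for $s=-K-2$. The same bound holds for $s=\frac12$, by the trace theorem, (\ref{e}) and Lemma~\ref{lem:quasi}(c). Interpolation gives $\|\zeta\sigma\|_{L^2}=O(1)$. Now
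\[
\psi_+^2\,(e_+^2-e_-^2)=\sigma\,(\psi_+e_++\psi_-e_-)-(\psi_+^2-\psi_-^2)\,e_-^2\,.
\]
By (\ref{trace}) and Lemma~\ref{lem:quasi}(c), the right-hand side is $O(j^2)$ in $L^1(\operatorname{supp}\theta_*)$. Dividing by $\psi_+^2$ we get
\begin{equation}\label{walls}
\int\theta_*\,(e_+^2-e_-^2)\,dx=O(1)\,.
\end{equation}

\emph{Step 4: the stretching multiplier.} We apply (\ref{rellich}) again, now with $g_*,\theta_*$ and $u=v=e$. The function $q$ and the coefficients of $X$ are $O(\rho^{-2})$, and $\lambda\ge\frac12\rho^{-2}$. So (\ref{e}) and (\ref{walls}) give $\|\rho^{-1}e_x\|=O(1)$.

Let $\varphi_\tau$ be a standard mollifier of width $\tau$ in the variable $x$, and put $f:=\rho^{-1}\big(\varphi_\tau*(\rho^{-1}e)\big)$. The last bound implies $(e,f)\ge\|\rho^{-1}e\|^2-C\tau$, which exceeds $\frac12$ for a small fixed $\tau$ and large $j$. But for a fixed $\tau$ we have $f=\OO(1)$, in contradiction with (\ref{weak}).
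\end{proof}

\subsection{Construction of the wire}

We add the eigenvalues one at a time, keeping those already obtained. Consider the maps
\[
\FF_n(\gamma;\psi_1,E_1;\dots;\psi_n,E_n):=\Big(\int(\gamma-\gamma_0)\,,\ (H_\gamma-E_1)\psi_1\,,\dots,\ (H_\gamma-E_n)\psi_n\Big)
\]
from $(\UU\cap\HH_0^K(I))\times(\XX\times\R)^n$ to $\R\times\YY^n$; here the subscripts label eigenpairs. For $K\ge4$ these maps are smooth. Near a fixed $\gamma$ their second derivative is bounded by $C(1+\sum_i\|\psi_i\|_\XX)$, whatever the $E_i$ are.

We call a zero of $\FF_n$ \emph{regular} if $\gamma\in C_0^\infty(I)$ and the derivative of $\FF_n$ there is surjective even when the variations of $\gamma$ are confined to a suitable finite-dimensional subspace of $C_0^\infty(I)$. This notion does not depend on $K$. Clearly $\gamma_0$ is a regular zero of $\FF_0$.

\begin{lemma}\label{lem:induction}
Let $w$ be a regular zero of $\FF_n$ with curvature $\gamma$, and let $K\ge4$. Let $(\psi,E)$ be the quasimode of $H_\gamma$ with $M=2p+3$. For all large $j$ there is a regular zero of $\FF_{n+1}$ at distance $O(j^{-1})$ from $w':=(w;\psi,E)$ in $\HH^K_0(I)\times(\XX\times\R)^{n+1}$.
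\end{lemma}

\begin{proof}
Write the derivative of $\FF_n$ at $w$ as $(\eta,z)\mapsto B\eta+Dz$, where $z$ collects the variations of the eigenpairs. By regularity the range of $D$ has finite codimension, and is therefore closed. Hence $Z:=B^{-1}(\operatorname{Ran}D)$ is closed and has finite codimension, and there is a bounded operator $Y$ with $B\eta+DY\eta=0$ for $\eta\in Z$.

Given $(F,f)\in(\R\times\YY^n)\times\YY$, we first solve $B\eta_0+Dz_0=F$ by means of a fixed right inverse. Then we solve $\mathcal L(v,c,\eta)=f-\dot H[\eta_0]\psi$ by Proposition~\ref{prop:control}. The derivative $\FF_{n+1}'(w')$ maps $(\eta_0+\eta;z_0+Y\eta;v,c)$ to $(F,f)$. It thus has a right inverse $\RR_0$ of norm $O(j^p)$.

Let $\Pi_m$ be the orthogonal projections of $\HH^K_0(I)$ onto increasing finite-dimensional subspaces of $C_0^\infty(I)$ with a dense union, extended by the identity to the other variables. The embedding $\HH_0^K(I)\subset\HH^3_0(I)$ is compact, so for fixed $j$ we have $\FF'_{n+1}(w')\Pi_m\RR_0\to1$ in norm as $m\to\infty$. For large $m$,
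\[
\RR:=\Pi_m\RR_0\big(\FF'_{n+1}(w')\Pi_m\RR_0\big)^{-1}
\]
is therefore a right inverse of norm $O(j^p)$. Its curvature component takes values in a finite-dimensional subspace of $C_0^\infty(I)$.

We have $\|\FF_{n+1}(w')\|\le C_0j^{-M}$, and the second derivative of $\FF_{n+1}$ near $w'$ is $O(j^2)$. On the ball of radius $2C_0j^{-M}$ the map $u\mapsto u-\FF_{n+1}(w'+\RR u)$ has a derivative of norm $O(j^{2+2p-M})=O(j^{-1})$. It is thus a contraction of this ball. Its fixed point gives a zero $w''$ of $\FF_{n+1}$ at distance $O(j^{p-M})$ from $w'$. This zero is regular, because $\FF'_{n+1}(w'')\RR=1+O(j^{-1})$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wire}]
Fix a small $\eps'>0$ and apply Lemma~\ref{lem:induction} repeatedly, starting from $\gamma_0$. At the $n$-th step we take $K=r+n+3$. We then choose $j=j_n>j_{n-1}$ so large that the distance in the lemma is less than $2^{-n}\eps'$, and that the quasimode satisfies $\|\psi\|\ge\frac12$ and $E\ge n$.

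For small $\eps'$ the curvatures stay in a closed ball contained in $\UU$. They converge in every $\HH_0^K(I)$ to a smooth $\gamma$ supported in $\overline I$, with $\|\gamma-\gamma_0\|_{C^r}<\eps$ and $\int\gamma=\int\gamma_0$. For each $n$, the eigenpair created at the $n$-th step converges during the later steps in $\XX\times\R$. Its limit satisfies $H_\gamma\psi_n=E_n\psi_n$, with $\|\psi_n\|\ge\frac12-\eps'$ and $E_n\ge n-\eps'$.
\end{proof}

\section{Complete series of eigenvalues in a quantum dot}

The eigenvalues just constructed lie below a sparse sequence of thresholds. A potential depends on two variables instead of one, and this freedom is enough to treat all high thresholds together. We now consider $-\Delta+U$ in the straight strip, under the assumption
\begin{description}
\item[\rm\em (iv)] $U\in C_0^\infty(\overline\Omega)$ is real, and $h=-\partial_x^2+\bar U$ has $N\ge1$ negative eigenvalues $\mu_n=-\kappa_n^2$, where $\kappa_n>0$.
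\end{description}
For instance, any $U$ with $\int_\Omega U<0$ has $N\ge1$. The potential need not be close to a separable one.

\begin{theorem}\label{thm:dot}
Assume (iv). Let $I$ be any bounded open interval of length $|I|>2\pi N$ lying to the right of the support of $U$. For every $r\in\mathbb N$ and $\eps>0$ there are an integer $j_0$ and a real $Q\in C_0^\infty(I\times[0,\pi])$, with $\bar Q=0$ and $\|Q\|_{C^r}<\eps$, such that $-\Delta+U+Q$ has eigenvalues
\[
E_{jn}=j^2+\mu_n+O(j^{-1/2})\qquad\text{for all } j\ge j_0 \text{ and } n=1,\dots,N\,.
\]
\end{theorem}

\begin{remarks}
(a) The potential $Q$ does not change $h$. If $h$ is not resonant, Proposition~\ref{prop:upper} shows that above some energy these eigenvalues are simple and there are no others. The number of them below $E$ is $N\sqrt E+O(1)$, as for the separable potential $\bar U$.

(b) The theorem covers the deformed wells of \cite{DEM2} in a hard-wall channel without magnetic field, when they are smooth and compactly supported, at any strength of the deformation. It is consistent with the golden rule derived there, which concerns one eigenvalue and one prescribed perturbation.
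\end{remarks}

\subsection{Radiation amplitudes}

We write $\hat f(z):=\int e^{-izx}f(x)\,dx$ and $\langle\xi\rangle:=(1+\xi^2)^{1/2}$. The transverse harmonics of a potential $V$ are $V_l(x):=\frac1\pi\int_0^\pi V\cos ly\,dy$ for $l\in\mathbb Z$. They act on the modes of a wave function by
\begin{equation}\label{harm}
(Vv)_k=\sum_{m\ge1}(V_{k-m}-V_{k+m})\,v_m\,.
\end{equation}
For $s\ge0$ put $d(\xi,l):=1+\xi^2+|l|$ and $w_s(\xi,l):=\langle\xi\rangle^sd(\xi,l)^2$. We measure potentials and wave functions by the norms
\[
|V|_s:=\sup_{\xi,l}\,w_s(\xi,l)\,|\hat V_l(\xi)|\,,\qquad
|v|_{s,j}:=\sup_{\xi,k}\,w_s(\xi,k-j)\,|\hat v_k(\xi)|\,.
\]
Two integrations by parts in $y$ show that $|U|_s<\infty$ for every $s$. For $a,a'\in\R\times\mathbb Z$ we have
\[
w_s(a+a')\le C_s\,w_s(a)\,w_s(a')\,\big(d(a)^{-2}+d(a')^{-2}\big)\,,
\]
and $d^{-2}$ is integrable on $\R\times\mathbb Z$. Since $w_s(\xi,k+m)\ge w_s(\xi,k-m)$, it follows from (\ref{harm}) that
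\begin{equation}\label{module}
|Vv|_{s,j}\le C_s\,|V|_s\,|v|_{s,j}\qquad\text{uniformly in } j\,.
\end{equation}

Let $\mathcal Q(s,R)$ be the set of real $Q$ supported in $\overline I\times[0,\pi]$ with $\bar Q=0$ and $|Q|_s\le R$. A quantity depending on $Q$ is said to be $\OL(t)$ if both its size and its Lipschitz constant on $\mathcal Q(s,R)$ are at most $C_{s,R}\,t$. For $1\le k<j$ we put
\[
\xi_{jk}:=\sqrt{j^2-k^2}\,,\qquad\text{so that}\quad \sqrt{j+k}\le\xi_{jk}\le j\,.
\]

\begin{lemma}\label{lem:amp}
Let $Q\in\mathcal Q(s,R)$ and $V:=U+Q$. For $j\ge j_1(s,R)$ and $n\le N$ there are a real number $E_{jn}=j^2+\mu_n+O(j^{-1/2})$ and amplitudes
\begin{equation}\label{amp}
a_{jnk}(Q)=\big[(V_{j-k}-V_{j+k})\phi_n\big]^{\wedge}(\xi_{jk})+\OL\big(j^{-1/2}\xi_{jk}^{-s-4}\big)\,,\quad 1\le k<j\,,
\end{equation}
such that $E_{jn}$ is an eigenvalue of $-\Delta+V$ if $a_{jnk}(Q)=0$ for all $k$. For a given $Q$, the amplitudes belonging to two choices of $(s,R)$ coincide for all large $j$.
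\end{lemma}

\begin{proof}
Fix $L$ so that all these $V$ are supported in $|x|<L$. Let $E=j^2-\kappa^2$ with $\kappa$ near $\kappa_n$, and put $t_k:=|E-k^2|^{1/2}$. The operator $-\partial_x^2+k^2-E$ has the real fundamental solution
\[
g_k(x):=-\frac{\sin t_k|x|}{2t_k}\quad(k<j)\,,\qquad g_k(x):=\frac{e^{-t_k|x|}}{2t_k}\quad(k\ge j)\,.
\]
Convolution with $g_j$ is the operator $G_\kappa:=(-\partial_x^2+\kappa^2)^{-1}$. Let $G'$ annihilate the mode $j$ and act on each mode $k\ne j$ by convolution with $g_k\mathbf 1_{[-2L,2L]}$. These kernels and their $\kappa$-derivatives have $L^1$ norms $O(j^{-1/2})$. The same bound then holds for $G'$ and its Lipschitz constant in $\kappa$, in the operator norm of $|\cdot|_{s,j}$.

We look for $\psi=f\chi_j+w$ satisfying
\begin{equation}\label{system}
w=-G'V\psi\,,\qquad f=-G_\kappa(V\psi)_j\,,\qquad (f,\phi_n)=1\,.
\end{equation}
Here $f$ belongs to the space $\mathcal B_s$ of real functions with finite norm $\sup\langle\xi\rangle^{s+4}|\hat f(\xi)|=|f\chi_j|_{s,j}$. By (\ref{module}) the first equation is solved by $w=-(1+G'V)^{-1}G'V(f\chi_j)$. The second one becomes
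\begin{equation}\label{reduced}
f+G_\kappa\bar Uf=G_\kappa\big(V_{2j}f-(Vw)_j\big)=:\mathcal E(\kappa,Q)f\,.
\end{equation}
We have $|\hat V_{2j}(\xi)|\le|V|_s\,j^{-1}\langle\xi\rangle^{-s-2}$, and $G_\kappa$ gains two powers of $\xi$. Hence the norm of $\mathcal E$ on $\mathcal B_s$ and its Lipschitz constant in $(\kappa,Q)$ are $O(j^{-1/2})$.

The map $(f,\kappa)\mapsto(f+G_\kappa\bar Uf,\,(f,\phi_n)-1)$ does not depend on $j$ and vanishes at $(\phi_n,\kappa_n)$. Its derivative there is
\[
(\dot f,\dot\kappa)\mapsto\Big(G_{\kappa_n}\big[(h-\mu_n)\dot f+2\kappa_n\dot\kappa\,\phi_n\big],\ (\dot f,\phi_n)\Big)\,.
\]
This is a bijection of $\HH^2(\R)\times\R$, since $\mu_n$ is simple. It is also a bijection of $\mathcal B_s\times\R$, since each application of $G_\kappa\bar U$ improves the decay of the Fourier transform by two powers. By the contraction principle, for large $j$ the system (\ref{system}) has a unique solution with $(f,\kappa)$ in a fixed neighbourhood of $(\phi_n,\kappa_n)$. In the norm $|\cdot|_{s,j}$ it obeys
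\begin{equation}\label{close}
\psi=\phi_n\chi_j+\OL(j^{-1/2})\,,\qquad \kappa=\kappa_n+\OL(j^{-1/2})\,.
\end{equation}
Uniqueness gives the last assertion of the lemma.

Put $\sigma:=V\psi$, $E_{jn}:=j^2-\kappa^2$ and $a_{jnk}:=\hat\sigma_k(t_k)$. The function $\tilde\psi:=-\sum_k(g_k*\sigma_k)\chi_k$ equals $\psi$ for $|x|\le L$, so it is a nonzero solution of $(-\Delta+V-E_{jn})\tilde\psi=0$. Suppose that $a_{jnk}=0$ for all $k<j$. Since $\sigma$ is real, also $\hat\sigma_k(-t_k)=0$, and $g_k*\sigma_k$ vanishes for $|x|\ge L$. Thus $\tilde\psi$ is a square-integrable Dirichlet eigenfunction.

Finally, $|xV|_s\le C|V|_s$ because of the bounded support. So (\ref{module}) shows that $\hat\sigma_k(\xi)$ and $\hat\sigma_k'(\xi)$ are $\OL(\langle\xi\rangle^{-s-4})$. Combining this with $t_k=\xi_{jk}+\OL(j^{-1/2})$, (\ref{close}) and (\ref{harm}), we arrive at (\ref{amp}).
\end{proof}

\subsection{The compensating potential}

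We shall cancel $a_{jnk}$ by means of the harmonic $Q_{j+k}$. Choose $\tau>1$ with $2\pi N\tau<|I|$, and for $l\ge1$ put
\[
\Lambda_l:=\big\{\pm\sqrt{lm}\,:\ 1\le m\le\tau^2l,\ \ m\equiv l \pmod 2\big\}\,.
\]
Then $\xi_{jk}\in\Lambda_{j+k}$. Since $\sqrt{lm}-\sqrt{l(m-2)}\ge\sqrt{l/m}$, the points of $\Lambda_l$ are at least $1/\tau$ apart, whatever $l$ is. For $\xi\in\Lambda_l$ and $n\le N$, Proposition~\ref{prop:interp} therefore provides smooth functions $u_{l,\xi,n}$, all supported in one compact subset of $I$, such that
\begin{gather}
\hat u_{l,\xi,n}(\xi'-i\kappa_{n'})=\delta_{\xi\xi'}\,\delta_{nn'}\qquad(\xi'\in\Lambda_l,\ n'\le N)\,,\label{biorth}\\
|\hat u_{l,\xi,n}(z)|\le C_M\,\langle\operatorname{Re}z-\xi\rangle^{-M}\qquad(|\operatorname{Im}z|\le\kappa_1,\ M\in\mathbb N)\,.\label{decay}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:dot}]
On $I$ we have $\phi_n(x)=\alpha_ne^{-\kappa_nx}$ with $\alpha_n\ne0$. For a complex sequence $c=(c_{jnk})$, indexed by $1\le k<j$ and $n\le N$, put $\|c\|_s:=\sup\xi_{jk}^{s+4}|c_{jnk}|$. Define $Q=Q[c]$ by its harmonics,
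\[
Q_{\pm l}:=\sum_{j+k=l}\ \sum_{n=1}^N\frac{2}{\alpha_n}\operatorname{Re}\big(c_{jnk}\,u_{l,\xi_{jk},n}\big)\,,\qquad l\ge0\,.
\]
In particular $\bar Q=Q_0=0$. The frequencies $\xi=\pm\xi_{jk}$ which enter $Q_l$ are uniformly separated and satisfy $\sqrt l\le|\xi|<l$. For real $z$ we thus have $d(z,l)\le C\xi^2\langle z-\xi\rangle^2$, and (\ref{decay}) gives $|\hat Q_l(z)|\le C_s\|c\|_s\,d(z,l)^{-(s+4)/2}$. It follows that
\begin{equation}\label{Qc}
|Q[c]|_s\le C_s\|c\|_s\,,\qquad\text{and}\qquad \|Q[c]\|_{C^r}\le C_s\|c\|_s\quad\text{if } s\ge2r\,.
\end{equation}

Let us insert $Q[c]$ into (\ref{amp}). The contribution of $U$ to the leading term is independent of $c$ and decays faster than any power of $\xi_{jk}$. The contribution of $Q$ is
\[
\alpha_n\hat Q_{j-k}(\xi_{jk}-i\kappa_n)-\alpha_n\hat Q_{j+k}(\xi_{jk}-i\kappa_n)\,.
\]
By (\ref{biorth}) we have $\alpha_n\hat Q_{j+k}(\xi_{jk}-i\kappa_n)=c_{jnk}$. The complex conjugate terms do not contribute, since they involve the values of $\hat u$ at $-\xi_{jk}-i\kappa_n$.

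In the other term put $l=j-k$, so that $\xi_{jk}=\sqrt{l(j+k)}>l$. If $\xi_{jk}\le\tau l$, then $\xi_{jk}$ is a point of $\Lambda_l$ which does not enter $Q_l$, and the term vanishes by (\ref{biorth}). If $\xi_{jk}>\tau l$, its distance from all the frequencies entering $Q_l$ exceeds $(1-\tau^{-1})\xi_{jk}$. The term is then at most $C_M\|c\|_s\,\xi_{jk}^{-M}$ for every $M$, by (\ref{decay}).

Altogether, on any ball $\|c\|_s\le R$ and for $j\ge j_2(s,R)$,
\begin{equation}\label{final}
a_{jnk}(Q[c])=-c_{jnk}+\OL\big(j^{-1/2}\xi_{jk}^{-s-4}\big)\,,
\end{equation}
where the Lipschitz constant now refers to $\|c\|_s$. Take $s=2r$ and consider the sequences which vanish for $j<j_0$. For large $j_0$ the map
\[
c\mapsto\big(c_{jnk}+a_{jnk}(Q[c])\big)_{j\ge j_0}
\]
is a contraction of their unit ball. Its fixed point satisfies $\|c\|_s\le Cj_0^{-1/2}$, so $\|Q[c]\|_{C^r}<\eps$ for large $j_0$, by (\ref{Qc}). All amplitudes with $j\ge j_0$ vanish at the fixed point, and Lemma~\ref{lem:amp} yields the eigenvalues.

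It remains to check that $Q[c]$ is smooth. At the fixed point (\ref{final}) gives
\[
|c_{jnk}|\le Cj^{-1/2}\xi_{jk}^{-s-4}\le C\xi_{jk}^{-s-9/2}\,,
\]
so $\|c\|_{s+1/2}<\infty$. We can then use (\ref{final}) with $s+\frac12$ in place of $s$ and with $R=\|c\|_{s+1/2}$. It applies to the same amplitudes for all but finitely many $j$, and gives $\|c\|_{s+1}<\infty$. By induction all the norms of $c$ are finite, and (\ref{Qc}) concludes the proof.
\end{proof}

\appendix
\section{Appendix}

We use Ingham's theorem \cite{In} in the following form. Let the points of $\Lambda\subset\R$ be at least $1/\tau$ apart, and let $I_0$ be an interval with $|I_0|>2\pi\tau$. Then
\[
\sum_{\xi\in\Lambda}|c_\xi|^2\le C\int_{I_0}\Big|\sum_{\xi\in\Lambda}c_\xi e^{i\xi x}\Big|^2dx\,,
\]
where $C$ depends only on $\tau$ and $|I_0|$.

\begin{proposition}\label{prop:interp}
Let $\kappa_1>\dots>\kappa_N>0$ and $|I|>2\pi N\tau$. For any such $\Lambda$, any $\xi\in\Lambda$ and any $n\le N$ there is a function $u\in C_0^\infty(I)$ satisfying (\ref{biorth}) and (\ref{decay}), with $\Lambda$ in place of $\Lambda_l$. The constants $C_M$, and a compact subset of $I$ containing the support, can be chosen independently of $\Lambda$ and $\xi$.
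\end{proposition}

\begin{proof}
Choose a closed interval $I_0$ with $|I_0|>2\pi\tau$, and $\varphi\in C_0^\infty(\R)$ with $\hat\varphi(0)=1$, so that the sum of $\operatorname{supp}\varphi$ and $N$ copies of $I_0$ lies in $I$. By Ingham's inequality and duality there is a function in $L^2(I_0)$, of uniformly bounded norm, whose Fourier transform $F$ satisfies $F(0)=1$ and vanishes at the other points of $\Lambda-\xi$. As $\Lambda$ and $\xi$ vary, the entire functions $F$ remain locally uniformly bounded.

Fix a real $t\ne0$. By Jensen's formula, $F$ has a bounded number of zeros in the disc $|z-it|<|t|/2$. Let $F_t(z)$ be the quotient of $zF(z)$ by the monic polynomial with exactly these zeros. The function $F_t$ vanishes on all of $\Lambda-\xi$. It obeys $|F_t(z)|\le C|zF(z)|$ for $|z-it|\ge\frac34|t|$, so by the maximum principle the $F_t$ form a normal family. They have no zeros in the disc, and $|F_t'(0)|$ is bounded away from zero. Hurwitz's theorem then implies that $|F_t(it)|$ is bounded away from zero as well. We renormalize so that $F_t(it)=1$, and define
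\[
\hat u(z):=(\hat\varphi F)(z-\xi+i\kappa_n)\prod_{n'\ne n}F_{\kappa_{n'}-\kappa_n}(z-\xi+i\kappa_{n'})\,.
\]
This function has the values (\ref{biorth}). In horizontal strips $F$ is bounded, $F_t$ grows at most linearly and $\hat\varphi$ decays rapidly, which gives (\ref{decay}). The claim about the support follows from the Paley--Wiener--Schwartz theorem.
\end{proof}

\end{document}
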